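\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{defni}{Definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{Q*}{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}
\newtheorem*{exa}{Examples}

\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fit}{Fit}

\title{On the structure of small locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Chevalley decomposition for locally finite groups whose theory has countably many types. Such a group has a definable normal subgroup $H$ with quotient of finite exponent, and $H$ has a definable normal locally nilpotent subgroup $N$, such that $H/N$ modulo its centre is a finite product of simple algebraic groups over algebraically closed fields. The group $N$ has finite exponent modulo a divisible central subgroup. An infinite simple locally finite group is algebraic as soon as it is weakly small, so Vaught's conjecture holds for simple locally finite groups. In an arbitrary small group, the finite subgroups have bounded generalised Fitting height, and their simple sections have bounded rank.
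\end{abstract}

\maketitle

The algebraicity conjecture predicts that an infinite simple omega-stable group is an algebraic group over an algebraically closed field \cite[Cherlin]{Che}. It holds for locally finite groups, and stability is enough in that case \cite[Thomas]{ThoT}. The reason is the chain condition on centralisers, under which all locally finite groups have since been described \cite[Bryant and Hartley]{BH}, \cite[Borovik and Karhum\"aki]{BK}. An $\aleph_0$-categorical group need not satisfy this condition. It has finite exponent instead, and Wilson \cite{Wil} and Apps \cite{Apps} based a structure theory on that.

Small groups include both the omega-stable and the $\aleph_0$-categorical ones, and enjoy neither property. Wagner showed that a small abelian group is the sum of a divisible group and one of finite exponent \cite{WQ}, and that an infinite small field is algebraically closed \cite{WF}. Milliet carried the first result over to nilpotent groups, and found a local chain condition which we shall use \cite{Mil}. We know of no earlier structure theorem for small groups beyond the nilpotent case. Here we treat all locally finite groups.

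\begin{thm*}
A small locally finite group $G$ has normal subgroups $D\leq N\leq Z\leq H$, definable without parameters in the language of groups, such that
\begin{enumerate}
\item $D$ is divisible and central in $N$, and $N/D$ is locally nilpotent of finite exponent;
\item $Z/N$ is the centre of $H/N$;
\item $H/Z$ is a direct product of finitely many simple algebraic groups, each over the algebraic closure of a finite field;
\item $G/H$ has finite exponent.
\end{enumerate}
\end{thm*}

By Wagner's theorem, $Z/N$ is divisible up to a summand of finite exponent. So $G$ is built from divisible abelian groups, algebraic groups and groups of finite exponent, in a fixed order. For simple groups, counting $1$-types is enough (Theorem~\ref{simple}). The finite part of the argument applies to any small group, and gives a weak analogue of the theorem of Larsen and Pink \cite{LP} (Theorem~\ref{height}).

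The proofs use the classification of finite simple groups. We do not remove local finiteness: for simple groups this would include the algebraicity conjecture itself. Nor do we settle the question, recalled in \cite{Mil}, whether every infinite stable group has an infinite abelian subgroup.

\begin{defni}
A structure is \emph{small} if its theory has countably many complete types in finitely many variables. Following Belegradek, it is \emph{weakly small} if there are countably many complete $1$-types over each of its finite subsets.
\end{defni}

A structure interpreted in a small one with finitely many parameters is small. Our groups may carry additional structure.

\begin{defni}
A finite group is \emph{involved} in $G$ if it is a quotient of a finite subgroup of $G$.
\end{defni}

If $G$ is locally finite, every finite subgroup of a quotient of $G$ is involved in $G$.

\begin{exa}
An algebraic group over $\overline{\F}_p$ is small and locally finite. So is the Boolean power of $\mathrm{Alt}(5)$ by the countable atomless Boolean algebra, which is $\aleph_0$-categorical and shows that $G/H$ need not be soluble-by-finite. The direct product of this Boolean power with $PSL_2(\overline{\F}_p)$ is small, and has both infinite exponent and infinite chains of centralisers.
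\end{exa}

We write $A^m$ for the set of $m$th powers of $A$, and $\pi(F)$ for the set of primes occurring as orders of elements of $F$. A \emph{quasi-cyclic} group is a Pr\"ufer group $\mathbf Z(p^\infty)$. For the Fitting subgroup $\Fit(F)$, the subgroups $O_{p',p}(F)$, coprime action and the Frattini argument, we refer to \cite{Gor}.

\section{Powers in a small group}

Call a sequence of formulae $\varphi_1(\bar x),\varphi_2(\bar x),\dots$ without parameters \emph{independent} if, for all $t$ and all $J\subseteq\{1,\dots,t\}$, some tuple satisfies exactly those of the first $t$ formulae whose index lies in $J$. Such a sequence yields continuum many types. A small structure therefore has no independent sequence, and a weakly small one has none in a single variable.

\begin{fact}[Wagner \cite{WQ}, see {\cite[Fact 4.1]{Mil}}]\label{ab}
If $A$ is a small abelian group, then $A^m$ is divisible for some $m\geq1$.
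\end{fact}

\begin{fact}[Milliet {\cite[Theorem 2.7]{Mil}}]\label{chain}
Let $a$ be a finite tuple in a weakly small group, and $A_0\geq A_1\geq\cdots$ a chain of $a$-definable subgroups. Then $A_j\cap acl(a)$ is eventually constant.
\end{fact}

In this section $G$ is small and $p$ is a prime. We put $A(x)=Z(C_G(x))$.

\begin{lem}\label{unif}
For every formula $\varphi(x,\bar y)$ there is an $f$ such that $A^{p^f}=A^{p^{f+1}}$ for every abelian subgroup $A$ of $G$ defined by an instance of $\varphi$. In particular, if $A$ is periodic, the $p$-component of $A^{p^f}$ is divisible.
\end{lem}

\begin{proof}
If the equality holds for one $f$, it holds for all larger ones. So if there were no uniform $f$, compactness would give a definable abelian subgroup of an elementary extension for which it always fails. This contradicts Fact~\ref{ab}.
\end{proof}

\begin{prop}\label{powers}
There is an integer $e=e(p)$ such that, in every $p$-group involved in $G$, the $p^e$th powers commute with each other.
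\end{prop}

\begin{proof}
Call $y$ \emph{regular} if $C_G(y)=C_G(y^p)$. Let $x$ lie in an elementary extension of $G$. The groups $A(x^{p^j})$ decrease with $j$. By Fact~\ref{chain}, there is a $j$ such that $x^{p^j}$ belongs to $A(x^{p^{j+1}})$, that is, such that $x^{p^j}$ is regular. By compactness one can always take $j\leq e$, for some fixed $e$.

A $p$-group involved in $G$ is a quotient of a finite $p$-subgroup $F$. Let $Y$ be the subgroup generated by the regular elements of $F$. It contains $F^{p^e}$, and we show that it is abelian. Suppose that some $u$ in the second centre of $Y$ does not commute with some regular $y\in F$. Replacing $u$ by a power, we may assume that $[u,y]$ has order $p$. Then $[u,y^p]=[u,y]^p=1$, contradicting regularity. So the second centre of the nilpotent group $Y$ is its centre, and $Y$ is abelian.
\end{proof}

\begin{cor}\label{plength}
If $F$ is a soluble group involved in $G$ and $y$ is a $p$-element of $F$, then $y^{p^{e+1}}\in O_{p',p}(F)$. The soluble groups involved in $G$ have bounded $p$-length.
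\end{cor}

\begin{proof}
We may assume $O_{p'}(F)=1$. Put $Q=O_p(F)$ and $w=y^{p^e}$. The element $w$ commutes with its conjugates in the $p$-group $Q\langle y\rangle$, so $[[Q,w],w]=1$. Hence $(w-1)^2=0$ on $Q/\Phi(Q)$, and $w^p$ acts trivially there. As $F/Q$ acts faithfully on $Q/\Phi(Q)$, we get $w^p\in Q$. Finally, the $p$-length of a finite soluble group is bounded in terms of the exponent of a Sylow $p$-subgroup \cite{HH,Bry}, and we apply this to $F/O_{p',p}(F)$.
\end{proof}

For a group $Q$, let $Q_*$ be the subgroup generated by its quasi-cyclic subgroups.

\begin{cor}\label{prufer}
Assume that $G$ is locally finite, and let $Q$ be a $p$-subgroup of a quotient of $G$. Then $Q_*$ is abelian and divisible. If $P$ is a quasi-cyclic $p$-subgroup of the same quotient normalising $Q$, then $[Q,P]\leq Q_*$ and $[Q_*,P]=1$.
\end{cor}

\begin{proof}
By Proposition~\ref{powers}, any two quasi-cyclic subgroups of $Q$, or of $QP$, commute. In particular, for $u\in Q$, the map $x\mapsto[u,x]=(x^u)^{-1}x$ is a homomorphism from $P$ to $Q$. Its image is trivial or quasi-cyclic.
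\end{proof}

\section{Finite subgroups of a small group}

No local finiteness is assumed in this section. We write $D_{2\ell}$ for the dihedral group of order $2\ell$.

\begin{lem}\label{dihedral}
Let $G$ be weakly small and $I$ an infinite set of odd primes. There is a finite $J\subset I$ such that $\prod_{\ell\in J}D_{2\ell}$ is not involved in $G$.
\end{lem}

\begin{proof}
Suppose otherwise. Given $J$, let $F$ be a finite subgroup of least order mapping onto $\prod_{\ell\in J}D_{2\ell}$. The kernel lies in the Frattini subgroup of $F$. Hence the preimage of the cyclic subgroup of order $\prod_{\ell\in J}\ell$ is nilpotent, and $F$ has a normal Sylow $\ell$-subgroup $F_\ell$ for each $\ell\in J$.

Let $E$ be a Sylow $2$-subgroup of $F$. Let $E_\ell$ be the subgroup of index $2$ in $E$ which centralises the rotations of $D_{2\ell}$. By coprime action, $C_{F_\ell}(E_\ell)$ maps onto these rotations, so it has an element $x_\ell$ not centralised by $E$. Replacing $x_\ell$ by a power, we may assume that $E$ centralises $x_\ell^\ell$. Put $x=\prod_{\ell\in J}x_\ell$.

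For $\ell\in J$, choose $g\in E\setminus E_\ell$ lying in $E_{\ell'}$ for all other $\ell'\in J$. Then $g$ commutes with $x^\ell$ and not with $x$. For $\ell\in I\setminus J$, the elements $x$ and $x^\ell$ generate the same group. The formulae $C_G(x^\ell)\neq C_G(x)$, for $\ell\in I$, are thus independent.
\end{proof}

\begin{cor}\label{rank}
Apart from finitely many isomorphism types, the non-abelian finite simple groups involved in a weakly small group are of Lie type and of bounded rank.
\end{cor}

\begin{proof}
A given finite group is involved in every large alternating group, and hence, through the Weyl group, in every classical group of large rank. Apply Lemma~\ref{dihedral} and the classification.
\end{proof}

For the rest of the section $G$ is small. The next lemma is in the spirit of Hall's construction of continuum many finitely generated soluble groups \cite{Hall}.

\begin{lem}\label{pattern}
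For every formula $\theta(u,\bar v)$ there is an integer $n$ with the following property. Let $Q$ be a subgroup of $G$ normalised by $y$ and $z$, let $q$ be a prime, and let $\chi:Q\to\F_q$ be a homomorphism whose kernel is $\{u\in Q:\theta(u,\bar v)\}$ for some $\bar v$ in $G$. Then the maps $u\mapsto\chi(u^g)$, for $g\in\langle y,z\rangle$, span an $\F_q$-space of dimension at most $n$.
\end{lem}

\begin{proof}
For a word $w$ in two letters, put $\chi_w(u)=\chi(u^{w(y,z)})$. A proper subspace of the span which contains $\chi$ is not invariant under $\langle y,z\rangle$. So if the dimension is at least $t$, there are words $w_1=1,w_2,\dots,w_t$ such that the $\chi_{w_i}$ are linearly independent, each $w_i$ with $i>1$ being obtained from an earlier one by prefixing a letter or its inverse.

There are finitely many such sequences of each length. If the dimensions are unbounded, K\"onig's lemma gives an infinite sequence $w_1,w_2,\dots$ every initial segment of which occurs for some $Q,\chi,y,z$. Linear independence means that $(\chi_{w_1},\dots,\chi_{w_t})$ maps $Q$ onto $\F_q^t$. The formulae $\theta(u^{w_i(y,z)},\bar v)$ in the variables $u,y,z,\bar v$ are therefore independent.
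\end{proof}

We fix an $n$ which works for the two formulae $[u,v]=1$ and $[[u,u'],v]=1$. For a prime $q$, put $m_q=\prod_{d\leq n}(q^d-1)$.

\begin{defn}
A \emph{$q$-tower} is a triple $(V,Q,\Gamma)$, where $Q$ is a finite $q$-group normalising $V$, and $\Gamma$ is generated by two elements and normalises $V$ and $Q$, in one of the following situations:
\begin{itemize}
\item[(a)] they are subgroups of a finite group involved in $G$, and $V$ is an $r$-group for some prime $r\neq q$;
\item[(b)] they are subgroups of $G$, and $V$ is abelian and divisible.
\end{itemize}
We write $\overline Q$ for $Q/C_Q(V)$. A \emph{weight} of an elementary abelian subgroup $E$ of $\overline Q$ is a linear form $\chi:E\to\F_q$ such that $C_V(\ker\chi)\neq C_V(E)$.
\end{defn}

A non-trivial $E$ has a weight, because $V$ is generated by the centralisers of the subgroups of index at most $q$ in $E$. In case (a) this is a standard property of coprime action. In case (b) it follows from the divisibility of $V$, by multiplying the primitive idempotents of $\mathbf Q[E]$ by $|E|$.

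\begin{prop}\label{tower}
Let $(V,Q,\Gamma)$ be a $q$-tower.
\begin{enumerate}
\item If $\overline Q$ is elementary abelian, the $\Gamma$-conjugates of any of its weights span a space of dimension at most $n$.
\item If $\Gamma$ is finite of order prime to $q$, and $x\in\Gamma$ does not centralise $\overline Q$, then $x$ acts non-trivially on some irreducible $\F_q\Gamma$-module of dimension at most $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We first lift the tower to $G$; in case (b) there is nothing to do. In case (a), let $F$ be the ambient finite group and $\tilde F$ a finite subgroup of $G$ mapping onto it. Let $\tilde V$ be a Sylow $r$-subgroup of the preimage of $V$. By the Frattini argument, $N_{\tilde F}(\tilde V)$ maps onto $N_F(V)$. Let $\tilde Q$ be a Sylow $q$-subgroup of the preimage of $Q$ in $N_{\tilde F}(\tilde V)$. By the same argument, the generators of $\Gamma$ have preimages $y,z$ normalising both $\tilde V$ and $\tilde Q$.

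Let $\chi$ be a weight of $E\leq\overline Q$, and let $\tilde E_0<\tilde E$ be the preimages in $\tilde Q$ of $\ker\chi$ and $E$. The group $C_{\tilde V}(\tilde E_0)$ maps onto $C_V(\ker\chi)$, by coprime action in case (a). So there is a $v\in\tilde V$ whose centraliser in $\tilde E$ is exactly $\tilde E_0$. Point (1) now follows from Lemma~\ref{pattern} for the formula $[u,v]=1$.

For point (2), we shrink $Q$ so that $\overline Q$ is minimal among its $\Gamma$-invariant subgroups not centralised by $x$. By the Hall--Higman reduction \cite[Theorem 5.3.7]{Gor}, $M=\overline Q/\overline Q{}'$ is an irreducible $\F_q\Gamma$-module on which $x$ acts non-trivially, and $\overline Q{}'$ is central and elementary abelian. By irreducibility, the conjugates of any non-zero linear form on $M$ span the dual of $M$. If $\overline Q{}'=1$, we conclude by (1). Otherwise, take a weight $\chi$ of $E=\overline Q{}'$, and $v$ as above. For a suitable $u'\in\tilde Q$, the map $u\mapsto\chi([u,u'])$ is a non-zero homomorphism on $\tilde Q$ which factors through $M$. Its kernel is defined in $\tilde Q$ by $[[u,u'],v]=1$, so Lemma~\ref{pattern} gives $\dim M\leq n$.
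\end{proof}

\begin{cor}\label{coprime}
Let $(V,Q,\Gamma)$ be a $q$-tower with $\Gamma$ finite of order prime to $q$.
\begin{enumerate}
\item If $\Gamma=\langle y\rangle$, then $y^{m_q}$ centralises $\overline Q$.
\item If $|\Gamma|$ is also prime to $n!$, then $\Gamma'$ centralises $\overline Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider an irreducible $\F_q\Gamma$-module of dimension $d\leq n$. In the first case $y$ acts on it as an element of $\F_{q^d}^\times$. In the second, the degrees of its absolutely irreducible constituents divide $|\Gamma|$ and are at most $n$, so they equal $1$.
\end{proof}

\begin{cor}\label{orbits}
Let $F$ be involved in $G$, and let $M$ be a normal subgroup of $F$ which is a direct product of non-abelian simple groups. Then every element of $F^{n!}$ normalises each simple factor of $M$.
\end{cor}

\begin{proof}
We may assume that $M=S_1\times\cdots\times S_t$, that $F=M\langle y\rangle$, and that $y$ permutes the factors cyclically. We show that $t\leq n$. By Burnside's theorem some prime $r\geq5$ divides $|S_1|$. Let $V=\prod V_i$ be a Sylow $r$-subgroup of $M$. By a theorem of Glauberman and Thompson \cite[X.8.13]{HB}, $N_{S_1}(V_1)/C_{S_1}(V_1)$ is not an $r$-group. Let $q\neq r$ be a prime dividing its order, and $Q=\prod Q_i$ a Sylow $q$-subgroup of $N_M(V)$.

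By the Frattini argument we may multiply $y$ by an element of $M$ so that it normalises $V$ and $Q$. Replace $Q$ by the preimage of $\Omega_1(Z(\overline Q))$. Then $\overline Q=E_1\times\cdots\times E_t$, where $E_i$ is non-trivial, elementary abelian and acts on $V_i$ only. A weight of $E_1$, extended by zero on the other factors, is a weight of $\overline Q$. Its conjugates under $1,y,\dots,y^{t-1}$ are supported on different factors, so they are linearly independent. Proposition~\ref{tower}(1) gives $t\leq n$.
\end{proof}

\begin{thm}\label{height}
Let $G$ be a small group. There is an integer $c$ such that every finite group involved in $G$ has a normal series of length at most $c$, each factor of which is nilpotent or a direct product of non-abelian simple groups. These simple groups have order at most $c$, or are of Lie type of rank at most $c$.
\end{thm}

\begin{proof}
The last sentence is Corollary~\ref{rank}. The least number of non-soluble factors in a normal series with soluble or semisimple factors is bounded in terms of the Fitting heights of the soluble subgroups \cite[Khukhro and Shumyatsky]{KS}. It is thus enough to bound the Fitting height of a soluble group $F$ involved in $G$. Applying Corollary~\ref{plength} to each prime $p\leq n$ in turn, we may assume that $|F|$ is prime to $n!$.

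Put $F_1=\Fit(F)$. Let $q$ be a prime, $M/F_1=O_q(F/F_1)$, and $Q$ a Sylow $q$-subgroup of $M$, so that $F=F_1N_F(Q)$. The centraliser of $O_{q'}(F_1)$ in $M$ is nilpotent and normal in $F$. Hence $Q\cap F_1$ is the intersection of the groups $C_Q(O_r(F))$ for $r\neq q$. Corollary~\ref{coprime}(2), with $V=O_r(F)$, shows that a Hall $q'$-subgroup of $N_F(Q)$ acts on $M/F_1$ as an abelian group.

So $F/C_F(M/F_1)$ has an abelian Hall $q'$-subgroup. It is therefore $q$-by-abelian-by-$q$, of Fitting height at most $3$. The intersection of the groups $C_F(M/F_1)$ over all $q$ lies in the second Fitting subgroup of $F$. Thus $F$ has Fitting height at most $5$.
\end{proof}

Call a finite set of primes a \emph{block} of a group if their product is the order of an element. A subset of a block is a block, and a block of a section of a finite group $F$ is a block of $F$.

\begin{cor}\label{blocks}
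There is an integer $b$ such that $\pi(F)$ is a union of $b$ blocks of $F$, for every $F$ involved in $G$.
\end{cor}

\begin{proof}
It suffices to treat the factors given by Theorem~\ref{height}. If $F$ is nilpotent, $\pi(F)$ is a block. In a simple group of Lie type, every prime other than the characteristic divides the order of a maximal torus. These tori are abelian, and fall into a number of classes bounded in terms of the rank. Finally, in a direct product, the union of one block from each factor is a block.
\end{proof}

\section{Weakly small simple groups}

We recall what is needed about simple locally finite groups; see \cite{Har} for a survey.

\begin{fact}\label{linear}
Let $S$ be an infinite simple locally finite group.
\begin{enumerate}
\item \emph{(Hall, Hartley \cite{Har})} If some finite group is not involved in $S$, then $S$ is linear.
\item \emph{(Belyaev, Borovik, Hartley and Shute, Thomas \cite{Tho})} If $S$ is linear, it is of Lie type, possibly twisted, over a locally finite field.
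\end{enumerate}
\end{fact}

\begin{fact}\label{lie}
Let $S$ be an infinite simple group of Lie type over a locally finite field.
\begin{enumerate}
\item $S$ is a directed union of finite simple groups, and involves $D_{2\ell}$ for infinitely many primes $\ell$.
\item Every automorphism of $S$ is a product of inner, diagonal, field and graph automorphisms. In particular $\Out(S)$ has no quasi-cyclic subgroup.
\item \emph{(Thomas \cite{ThoT})} The field $K$ parametrising the highest root subgroup $X$ of $S$ is definable in $S$ with parameters, with domain $X$.
\end{enumerate}
\end{fact}

\begin{rmq}
The dihedral groups in (1) come from a split torus of a subgroup of rank one, inverted by a Weyl element. For (3), let $UT$ be a Borel subgroup with $X\leq Z(U)$. Then $X$ is the centraliser of $U\,C_T(X)$, so it is definable, as $S$ is linear. Its normaliser acts on $X\cong K$ through a subgroup of $K^\times$ containing the squares. Every element of $K$ is a difference of two squares, so multiplication is definable.
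\end{rmq}

The next lemma uses an argument of Duret \cite{Dur}. See also \cite{MilF} for weakly small fields.

\begin{lem}\label{field}
An infinite weakly small locally finite field is algebraically closed.
\end{lem}

\begin{proof}
Let $K$ be a counter-example, of characteristic $p$, and let $\ell$ be the least degree of a proper extension. Finite extensions of $K$ are cyclic, so $\ell$ is prime.

If $\ell\neq p$, then $K$ contains the $\ell$th roots of unity by minimality of $\ell$. By Kummer theory, the $\ell$th powers form the kernel of a character $\chi$ of order $\ell$ of the locally cyclic group $K^\times$. This character is non-trivial on all large enough finite subfields. Let $f_1,f_2,\dots$ be distinct monic irreducible polynomials over $\F_p$. By Weil's estimate, $(\chi(f_1(x)),\dots,\chi(f_t(x)))$ takes every possible value as $x$ runs over a large finite subfield. The formulae saying that $f_i(x)$ is an $\ell$th power are thus independent.

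If $\ell=p$, the image of $y\mapsto y^p-y$ has index $p$. Weil's estimate for additive characters shows in the same way that the formulae $\exists y\,(y^p-y=x^k)$, for $k$ prime to $p$, are independent.
\end{proof}

\begin{thm}\label{simple}
An infinite simple weakly small locally finite group is a simple algebraic group over the algebraic closure of a finite field.
\end{thm}

\begin{proof}
By Lemma~\ref{dihedral} and Fact~\ref{linear}, the group is of Lie type. The field $K$ of Fact~\ref{lie}(3) is defined on a subset of the group, so it is weakly small, hence algebraically closed. The group is not twisted. Indeed, in the Steinberg cases $K$ has an extension of degree $2$ or $3$, and in the Suzuki and Ree cases $K$ does not contain $\F_{p^2}$, where $p$ is its characteristic.
\end{proof}

\begin{cor}
The theory of an infinite simple locally finite pure group has $\aleph_0$ countable models if the group is algebraic, and $2^{\aleph_0}$ otherwise.
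\end{cor}

\begin{proof}
A theory which is not small has $2^{\aleph_0}$ countable models. An infinite simple algebraic group is $\aleph_1$-categorical and has infinite exponent, so its theory has $\aleph_0$ countable models by the Baldwin--Lachlan theorem.
\end{proof}

\section{The radicals of a small locally finite group}

From now on $G$ is small and locally finite. For a locally finite group $L$, we write $\rho(L)$ for its largest normal locally nilpotent subgroup, and define $\rho_2(L)$ by $\rho_2(L)/\rho(L)=\rho(L/\rho(L))$. We write $R$ for the largest normal locally soluble subgroup of $G$. An element lies in $\rho(G)$ (respectively in $R$) if and only if it lies in the Fitting subgroup (respectively in the soluble radical) of every finite subgroup containing it. Recall that $G_*$ is generated by the quasi-cyclic subgroups of $G$.

\begin{prop}\label{top}
The group $G/G_*$ has finite exponent.
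\end{prop}

\begin{proof}
For each prime $p$, let $f(p)$ be given by Lemma~\ref{unif} for the groups $A(x)$. If $x$ is a $p$-element, $x^{p^{f(p)}}$ lies in a divisible abelian subgroup, hence in $G_*$. It remains to show that $\pi(G/G_*)$ is finite.

By Corollary~\ref{blocks} and K\"onig's lemma, $\pi(G/G_*)$ is a union of $b$ sets whose finite subsets are blocks of $G/G_*$. Suppose that one of them, $I$, is infinite. For a finite $J\subset I$, take an element of order $\prod_{p\in J}p$ in $G/G_*$, and a preimage $x$ whose order involves only the primes of $J$. If $p\notin J$, then $x$ belongs to $A(x)^{p^{f(p)}}$. If $p\in J$, it does not, for otherwise the $p$-component of $x$ would lie in $G_*$. The formulae $x\notin A(x)^{p^{f(p)}}$, for $p\in I$, are thus independent, a contradiction.
\end{proof}

The group $\rho(G)$ is the direct product of its $p$-components $O_p$. We put
$$D=\rho(G)_*\qquad\text{and}\qquad N=\rho(G)\cap C_G(D).$$
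By Corollary~\ref{prufer}, $D$ is abelian and divisible.

\begin{prop}\label{bottom}
The group $\rho(G)/D$ has finite exponent. The groups $D$ and $N$ are definable without parameters.
\end{prop}

\begin{proof}
Let $W$ be the set of elements commuting with all their conjugates. For $x\in W$, put $B(x)=Z(C_G(x^G))$. These groups are uniformly definable, abelian and normal, and $x\in B(x)\leq\rho(G)$.

If $x\in O_p$, then $x^{p^e}\in W$ by Proposition~\ref{powers}. By Lemma~\ref{unif} for the groups $B(\cdot)$, there is an $f$ depending only on $p$ such that $x^{p^{e+f}}\in D$. So it is enough to prove that $O_p$ is abelian and divisible for almost all $p$.

Suppose that $O_p$ is non-abelian for all $p$ in an infinite set $I$. Choose $x_p,g_p\in O_p$ such that $g_p$ commutes with $x_p^p$ and not with $x_p$. For $J\subset I$ finite and $x=\prod_{p\in J}x_p$, we have $C_G(x^p)\neq C_G(x)$ exactly when $p\in J$. This gives an independent sequence.

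Suppose next that $O_p$ is abelian and not divisible for all $p$ in an infinite set $I$. Choose $x_p\in O_p\setminus O_p^p$. Then $x=\prod_{p\in J}x_p$ lies in $W$, and $x\notin B(x)^p$ exactly when $p\in J$. This again gives an independent sequence.

Thus $\rho(G)/D$ has finite exponent $m$. As $D\subseteq W\subseteq\rho(G)$ and $D$ is divisible, $D=W^m$ is definable. Put $C=C_G(D)$. Then $N=\rho(C)$, and $N/D=\rho(C/D)$ because $D$ is central in $C$. By the solution of the restricted Burnside problem \cite{Zel}, the two-generated subgroups of $N/D$ have order at most some integer $k$. By the Baer--Suzuki theorem, $N/D$ is the set of $x\in C/D$ such that $\langle x,x^g\rangle$ is nilpotent of order at most $k$ for all $g\in C/D$. This is a first order condition.
\end{proof}

The next two results replace the Lie--Kolchin theorem.

\begin{lem}\label{second}
Every quasi-cyclic subgroup $P$ of $G$ is contained in $\rho_2(RP)$.
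\end{lem}

\begin{proof}
Let $P$ be a $p$-group, $x\in P$, and $F_0$ a finite subgroup of $RP$ containing $x$. We show that the normal closure $X$ of $x$ in $F_0$ is metanilpotent. The normal closure of $x$ in $RP$ is then locally metanilpotent. The nilpotent residuals of its finite subgroups have as union a locally nilpotent normal subgroup with locally nilpotent quotient, and the lemma follows.

It suffices to show that $X=O_{r',r,q',q}(X)$ for all distinct $r,q\in\pi(F_0)$. Indeed, $X/O_{r',r}(X)$ then has a normal $q$-complement for every $q\neq r$. So it has a normal Sylow $r$-subgroup, which must be trivial, and it is nilpotent. As $\Fit(X)$ is the intersection of the groups $O_{r',r}(X)$, the quotient $X/\Fit(X)$ is nilpotent.

Choose $y\in P$ with $y^k=x$, where $k=p^{e(p)+1}\prod_{q\in\pi(F_0)}m_q$. The group $F=\langle F_0,y\rangle$ is finite and soluble. We prove that $x\in O_{r',r,q',q}(F)$ for all distinct $r,q\in\pi(F_0)$. If $q=p$, this is Corollary~\ref{plength} applied to $F/O_{r',r}(F)$.

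If $q\neq p$, factor out $O_{r'}(F)$, and put
$$V=O_r(F),\qquad K=O_{r,q'}(F),\qquad M=O_{r,q',q}(F).$$
Let $Q$ be a Sylow $q$-subgroup of $M$. It acts faithfully on $V$, since $C_F(V)\leq V$. As $F=KN_F(Q)$, the coset $yK$ contains a $p$-element $y'$ normalising $Q$. By Corollary~\ref{coprime}(1) for the tower $(V,Q,\langle y'\rangle)$, the element $y^{m_q}$ centralises $M/K$. The group $M/K$ contains its centraliser in $F/K$, so $x\in M$.
\end{proof}

\begin{prop}\label{central}
The group $(R\cap G_*N)/N$ is central in $G_*N/N$.
\end{prop}

\begin{proof}
Put $N_1=\rho(G)$ and $N_2=\rho_2(G)$, and define $\Delta$ by $\Delta/N_1=(N_2/N_1)_*$. Let $P$ be a quasi-cyclic $p$-subgroup of $G$. We check that $P$ centralises each factor of the series
$$N\leq N_1\leq\Delta\leq N_2\leq R.$$

We have $\rho(RP)\cap R=N_1$ and $\rho_2(RP)\cap R=N_2$. Lemma~\ref{second} therefore gives $[R,P]\leq N_2$. It also shows that $P$ centralises the $q$-component of $N_2/N_1$ for $q\neq p$, since elements of coprime orders commute in $\rho_2(RP)/\rho(RP)$. Corollary~\ref{prufer} applies to the $p$-component. So $P$ centralises $N_2/\Delta$ and $\Delta/N_1$.

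By Corollary~\ref{prufer} again, $[O_p,P]\leq D\leq N$. Let $q\neq p$, $u\in O_q$ and $x\in P$. Choose $y\in P$ with $y^{m_q}=x$, and let $Q$ be the finite $q$-group generated by the $\langle y\rangle$-conjugates of $u$. Corollary~\ref{coprime}(1) for the tower $(D,Q,\langle y\rangle)$ shows that $[u,x]$ centralises $D$, so it lies in $N$. Hence $P$ centralises $N_1/N$.

Consequently $(R\cap G_*N)/N$ lies in the fourth centre of $E=G_*N/N$. If $u$ is in the second centre of $E$, the map $x\mapsto[u,x]$ is a homomorphism whose image has exponent dividing the order of $u$. It vanishes on the quasi-cyclic subgroups, which generate $E$. So the upper central series of $E$ stops at the centre.
\end{proof}

\section{Small locally finite groups}

It remains to describe $G_*$ modulo $R$. The following fact holds more generally for locally finite groups of finite centraliser dimension.

\begin{fact}[Borovik and Karhum\"aki \cite{BK}; see also \cite{LP}]\label{bk}
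A locally finite linear group $L$ has normal subgroups $L_1\leq L_2$ such that $L_1$ is soluble, $L/L_2$ is abelian-by-finite, and $L_2/L_1$ is a direct product of finitely many non-abelian simple groups, each of them finite or of Lie type over a locally finite field.
\end{fact}

\begin{lem}\label{almost}
Let $X$ be a locally finite group such that $X=X_*$ and $X'$ is linear. Then $X$ is an extension of a soluble group by a direct product of finitely many infinite simple groups of Lie type.
\end{lem}

\begin{proof}
By Fact~\ref{bk}, the largest normal locally soluble subgroup of $X'$ is soluble, and hence so is that of $X$. Factor out the latter. Now $X'$ has a normal subgroup $L$ which is a finite product of simple groups as in Fact~\ref{bk}, with $X'/L$ abelian-by-finite. The group $C_{X'}(L)$ is abelian-by-finite and has no non-trivial soluble normal subgroup, so it is finite. The socle $\Sigma$ of $X'$ is the product of $L$ with the socle of $C_{X'}(L)$, and has trivial centraliser in $X'$.

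The normal subgroup $C_X(\Sigma)$ meets $X'$ trivially, so it is abelian, hence trivial. Therefore $X/\Sigma$ embeds in $\Out(\Sigma)$, which has no quasi-cyclic subgroup by Fact~\ref{lie}(2). Thus $X=\Sigma$. As $X$ has no non-trivial finite quotient, the simple factors of $\Sigma$ are infinite.
\end{proof}

\begin{prop}\label{semisimple}
The group $G_*/(R\cap G_*)$ is a direct product of finitely many infinite simple groups of Lie type over locally finite fields.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of normal subgroups of $G_*$ whose quotient is an infinite simple group of Lie type. For distinct $K_1,\dots,K_t\in\mathcal K$, the group $G_*$ maps onto $\prod_iG_*/K_i$. If $K_1,K_2,\dots$ were an infinite sequence in $\mathcal K$, Fact~\ref{lie}(1) would give distinct odd primes $\ell_i$ with $D_{2\ell_i}$ involved in $G_*/K_i$, contradicting Lemma~\ref{dihedral}. So $\mathcal K$ is finite. Let $K$ be its intersection, with $K=G_*$ if $\mathcal K$ is empty. The quotient $G_*/K$ has the required form and $R\cap G_*\leq K$. It remains to show that $K$ is locally soluble.

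Let $g\in G_*\setminus R$. Choose an ultrafilter on the set of finite subgroups of $G$ which contains, for each $h\in G$, the set of those containing $h$. For almost every $F$, the element $g$ lies in $F$ and outside its soluble radical. So $g$ acts non-trivially on the socle of the quotient of $F$ by that radical. Choose a simple factor $S_F$ of this socle not centralised by $g$.

Every element of $G_*$ is a product of $n!$th powers. By Corollary~\ref{orbits}, it normalises $S_F$ for almost every $F$. We obtain a homomorphism $\phi$ from $G_*$ to the ultraproduct of the groups $\Aut(S_F)$, with $\phi(g)\neq1$.

If $S$ is a finite simple group of Lie type, its group of inner-diagonal automorphisms is linear of degree bounded in terms of the rank. The quotient of $\Aut(S)$ by this group has a derived subgroup of order at most $3$ \cite[\S2.5]{GLS}. By Corollary~\ref{rank}, the groups $\Aut(S_F)'$ are therefore linear of bounded degree, and $\phi(G_*)'$ is linear. Lemma~\ref{almost} applies to $\phi(G_*)$, and shows that $\phi(K)$ is soluble.

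A finite perfect subgroup of $K$ is killed by every such $\phi$, so it lies in $R$, and is trivial. Hence $K$ is locally soluble.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{main}
A small locally finite group $G$ has normal subgroups $D\leq N\leq Z\leq H$, definable without parameters in the language of groups, with the following properties. The group $D$ is divisible and central in $N$, and $N/D$ is locally nilpotent of finite exponent. The group $Z/N$ is the centre of $H/N$, and $H/Z$ is a direct product of finitely many simple algebraic groups over algebraic closures of finite fields. The group $G/H$ has finite exponent.
\end{thm}

\begin{proof}
The groups $D$ and $N$ are those of Proposition~\ref{bottom}. We work in $G/N$, and put $E=G_*N/N$. Since $N\leq R$, Propositions~\ref{central} and~\ref{semisimple} show that $E/Z(E)$ is a product $S_1\times\cdots\times S_t$ of infinite simple groups of Lie type.

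Let $m$ be the exponent of $G/G_*$, which is finite by Proposition~\ref{top}. The $m$th powers of $G/N$ lie in $E$ and generate it. So the centraliser $C$ of $E$ in $G/N$ is definable without parameters. Define $Z$ and $H$ by
$$Z/N=Z(C)\qquad\text{and}\qquad H/N=E\cdot Z(C).$$
Then $Z(C)$ is central in $H/N$, and $E\cap Z(C)=Z(E)$. Hence $H/Z\cong S_1\times\cdots\times S_t$, and $Z/N$ is the whole centre of $H/N$. As $G_*\leq H$, the group $G/H$ has finite exponent.

There is a $k$ such that, in any non-abelian finite simple group whose exponent does not divide $m$, every element is a product of $k$ elements which are $m$th powers \cite{MZ,SW}. By Fact~\ref{lie}(1) the same holds in each $S_i$, hence in their product. So $H$ is the set of products $x_1^m\cdots x_k^mz$ with $x_i\in G$ and $z\in Z$, and it is definable without parameters.

Finally, each $S_i$ is the centraliser in $H/Z$ of a conjugacy class. It is therefore interpretable in $G$, hence small, and it is algebraic by Theorem~\ref{simple}.
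\end{proof}

\begin{cor}
A small locally finite group with no non-trivial normal subgroup of finite exponent is a finite extension of a direct product of finitely many simple algebraic groups.
\end{cor}

\begin{proof}
Such a group has no non-trivial abelian normal subgroup. So $D$, $N$ and $Z$ are trivial, in this order. The normal subgroup $C_G(H)$ embeds in $G/H$, so it is trivial too. Thus $G/H$ is a periodic subgroup of $\Out(H)$. By Fact~\ref{lie}(2), $\Out(H)$ has a subgroup of finite index which is a product of copies of the torsion-free group $\Aut(\overline{\F}_p)$, for various $p$. Hence $G/H$ is finite.
\end{proof}

\begin{rmq}
If $G$ is locally soluble, then $H=Z$. If $G$ is locally nilpotent, then $G/D$ has finite exponent by Proposition~\ref{bottom}. If $G$ has no quasi-cyclic subgroup, for instance if it is residually finite, then $G$ has finite exponent by Proposition~\ref{top}. The last two statements fail for weakly small groups, as the group $\bigoplus_k\mathbf Z/p^k\mathbf Z$ considered in \cite{Mil} shows.
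\end{rmq}

\begin{Q*}
Is the group $N$ of Theorem~\ref{main} always nilpotent? For $\aleph_0$-categorical groups this is the question asked by Wilson in \cite{Wil}.
\end{Q*}

\end{document}
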